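\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\Op}{\mathcal O_{\mathfrak p}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Ker}{\operatorname{Ker}}
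\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\con}{\operatorname{con}}

\title{The Higman Embedding Problem for Virtually Soluble Groups of Finite Pr\"ufer Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finitely generated subgroups of finitely presented virtually soluble groups of finite Pr\"ufer rank. It was known that all the residually finite candidates occur, and that a recursive presentation is necessary. By a theorem of Kropholler and Lorensen, every candidate $G$ is the quotient of a virtually torsion-free one by a nilpotent normal subgroup $K$. We prove that $G$ occurs if and only if, for each prime $p$, the radicable part of the $p$-adic closure of $K$ is defined over the algebraic numbers. In that case the larger group can be taken of type $F_n$, for any prescribed $n$. It follows that finitely presented virtually soluble groups of finite rank have Word Problem decidable in polynomial time, and that the analogue of Higman's theorem fails in this class.
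\end{abstract}

\section{Introduction}

Higman's embedding theorem \cite{Higman61} identifies the finitely generated subgroups of finitely presented groups: they are the ones having a recursive presentation. Recently Bartholdi and Mikhailov \cite{BM26} have shown that the larger group can be taken of type $F_n$, and type $F_\infty$ is obtained in \cite{OpenAI26}. These theorems do not keep the larger group inside a prescribed class. Each class of groups therefore has its own \emph{Higman embedding problem}, which asks for a description of the finitely generated subgroups of its finitely presented members.

For several classes of soluble groups there is no obstruction at all. Baumslag \cite{Baumslag73} and Remeslennikov \cite{Rem73} embedded every finitely generated metabelian group in a finitely presented metabelian group. Boler \cite{Boler76} proved the corresponding result for metabelian groups of finite rank, and Thomson \cite{Thomson77} proved it for soluble linear groups.

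Let $\fS$ be the class of finitely generated virtually soluble groups of finite Pr\"ufer rank. Here some obstruction must exist, because $\fS$ contains uncountably many isomorphism types (see \cite[p.~104]{LR04} or \cite[Proposition~7.12]{KL20}). Every residually finite $\fS$-group does embed in a finitely presented $\fS$-group, since it is virtually a subgroup of a full triangular group over a ring of $S$-integers. Residual finiteness is not necessary, as the example of Abels \cite{Abels79} shows. A recursive presentation is necessary, and Cannonito and Robinson \cite{CR84} proved that for these groups it is equivalent to decidability of the Word Problem. Thus the groups to be described lie between the residually finite and the recursively presented $\fS$-groups. To our knowledge, no description was available, and it was not known whether every recursively presented $\fS$-group occurs.

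The answer turns out to be arithmetic. By a \emph{cover} of an $\fS$-group $G$ we mean an epimorphism $H\twoheadrightarrow G$ with nilpotent kernel, where $H$ is a virtually torsion-free $\fS$-group. Kropholler and Lorensen \cite{KL20} proved that covers always exist. Let $K$ be a torsion-free subgroup of finite index in the kernel, and let $\mathfrak k$ be its rational Lie algebra. For a prime $p$, the closure of $K$ in $\exp(\mathfrak k\otimes\Qp)$ has a largest radicable subgroup, which is the exponential of a subspace $\fd_p(K)$. We call the kernel \emph{algebraic} if every $\fd_p(K)$ is spanned by vectors whose coordinates, in a basis of $\mathfrak k$, are algebraic numbers.

\begin{maintheorem}
For a finitely generated virtually soluble group $G$ of finite Pr\"ufer rank, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ embeds in a finitely presented $\fS$-group.
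\item $G$ embeds in an $\fS$-group of type $FP_2$.
\item For every $n\geq1$, the group $G$ embeds in an $\fS$-group of type $F_n$.
\item Some cover of $G$ has algebraic kernel.
\item Every cover of $G$ has algebraic kernel.
\item A subgroup of finite index in $G$ embeds in a direct product of finitely many block Abels groups.
\end{enumerate}
If $G$ is soluble and these conditions hold, the larger groups in \textup{(i)--(iii)} can be chosen soluble.
\end{maintheorem}

The block Abels groups are explicit quotients of triangular groups over number fields; see Definition~\ref{def:abels}. Notice that (iv) depends only on the isomorphism type of the kernel, and not on the way in which $H$ acts on it. The implication from (i) to (iii) is the higher-dimensional embedding theorem for $\fS$. It extends to $n=\infty$ only when $G$ is residually finite, because soluble groups of type $FP_\infty$ are virtually torsion-free \cite{Kropholler93}.

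We record two consequences. The first sharpens the theorem of Cannonito and Robinson for finitely presented groups. The second shows that even this sharper necessary condition is not sufficient for an embedding.

\begin{corollary}\label{cor:wp}
Every finitely presented virtually soluble group of finite Pr\"ufer rank has Word Problem decidable in polynomial time.
\end{corollary}

\begin{corollary}\label{cor:example}
There is a four-generator centre-by-metabelian group of finite Pr\"ufer rank whose Word Problem is decidable in polynomial time and which embeds in no finitely presented virtually soluble group of finite Pr\"ufer rank.
\end{corollary}

The necessity of (v) comes from contraction. The kernel of a cover of a finitely presented group is the normal closure of a finite set, and this forces its radicable part to be generated by generalized eigenspaces of rational matrices. For the converse we work one prime at a time. Algebraicity allows us to factor out the radicable part of the kernel within the category of algebraic groups over a number field. We then construct a regular function whose values, read modulo the $p$-adic integers, detect the closure of the kernel. The translates of this function yield a homomorphism to a block Abels group. Finally, a block Abels group is of type $F_n$ as soon as its middle block is large enough.

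Section~\ref{sec:2} contains the facts on covers, $p$-adic closures and contraction that we need. Section~\ref{sec:3} establishes the necessity of the algebraicity condition. In Section~\ref{sec:4} we introduce the block Abels groups and prove their finiteness properties, and in Section~\ref{sec:5} we construct the homomorphisms into them. The Main Theorem and its corollaries are deduced in Section~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}

This section has three parts. Proposition~\ref{prop:structure} and Theorem~\ref{thm:KL} quote the structure theory of $\fS$-groups. Lemmas~\ref{lem:radicable} and~\ref{lem:closure} concern the subspaces $\fd_p$ and the operations which preserve their algebraicity. Lemma~\ref{lem:con} separates the bounded and unbounded parts of a linear action.

A group has \emph{finite Pr\"ufer rank} if there is a bound on the number of generators needed for its finitely generated subgroups. It is \emph{minimax} if it has a finite series with finite, infinite cyclic or quasicyclic factors. The following facts can be found in \cite{LR04} and are summarized in \cite[Section~1]{KL20}.

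\begin{proposition}\label{prop:structure}
A finitely generated virtually soluble group belongs to $\fS$ if and only if it is minimax. If $G\in\fS$, then $\Fitt(G)$ is nilpotent and $G/\Fitt(G)$ is virtually abelian. Moreover, $G$ is residually finite if and only if it is virtually torsion-free, and in this case it is linear over $\Q$.
\end{proposition}

\begin{theorem}[{\cite[Theorem~1.5]{KL20}}]\label{thm:KL}
Every $\fS$-group is the image of a virtually torsion-free $\fS$-group under a homomorphism with nilpotent kernel.
\end{theorem}

Fix a prime $p$. Throughout the paper, $k$ denotes the field of elements of $\Qp$ which are algebraic over $\Q$, and $\cO=k\cap\Zp$. Thus $\cO$ is a discrete valuation ring with maximal ideal $p\cO$ and residue field of order $p$. Topological terms refer to the $p$-adic topology, unless the Zariski topology is named. A bounded set of unitriangular matrices over $\Qp$ can be made integral by conjugating with a diagonal matrix. Hence \emph{a bounded subset of a unipotent $p$-adic group generates a bounded subgroup}.

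Let $N$ be a torsion-free nilpotent minimax group, and let $N_\Q=\exp\mathfrak n$ be its Mal'cev completion. We write $\overline N$ for the closure of $N$ in $\exp(\mathfrak n\otimes\Qp)$; this is the tensor $p$-completion of \cite[Section~5]{KL20}. The subgroup $\overline N$ is open, and
\begin{equation}\label{eq:local}
\overline N\cap N_\Q=\{g\in N_\Q: g^m\in N\text{ for some $m$ prime to $p$}\}.
\end{equation}
For finitely generated $N$ these statements are read off in Mal'cev coordinates, in which $\overline N$ is $\Zp^h$ and both sides of \eqref{eq:local} are $(\Q\cap\Zp)^h$. In general, $N$ is a directed union of finitely generated subgroups with Mal'cev completion $N_\Q$. The union of their closures is an open, hence closed, subgroup, and so equals $\overline N$. Put
\[
\fd_p(N)=\{x\in\mathfrak n\otimes\Qp:\exp(\Qp x)\subseteq\overline N\}.
\]
For abelian $N$, these subspaces go back to the classification of torsion-free groups of finite rank by Kurosh, Mal'cev and Derry. The next lemma is also well known (compare \cite{Abels87} and \cite[Section~4]{KL20}), but we include the short proof.

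\begin{lemma}\label{lem:radicable}
The set $\fd_p(N)$ is an ideal of $\mathfrak n\otimes\Qp$, and $\overline N/\exp\fd_p(N)$ is compact.
\end{lemma}

\begin{proof}
Write $\fd=\fd_p(N)$, and let $D$ be the subgroup generated by $\exp\fd$. It is nilpotent with divisible abelianization, and hence radicable. So $\log D$ is a Lie algebra over $\Q$. Its closure $\fd'$ is a Lie algebra over $\Qp$ with $\exp\fd'\leq\overline N$. Therefore $\fd'\subseteq\fd\subseteq\log D\subseteq\fd'$, and $\fd$ is a subalgebra. It is invariant under $\Ad N$, and $\log N$ spans $\mathfrak n$, so it is an ideal.

Let $X$ be the image of $\log\overline N$ in $(\mathfrak n\otimes\Qp)/\fd$. Since $\overline N$ contains $\exp\fd$, the set $X$ is closed, is stable under multiplication by $\Zp$, and contains no line. Suppose that $X$ is unbounded. Then there are $x_i\in X$ and integers $m_i\to\infty$ such that $p^{m_i}x_i$ converges to some $x\neq0$. For every $j$ we get $p^{-j}x=\lim p^{m_i-j}x_i\in X$. Hence $\Qp x\subseteq X$, a contradiction.
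\end{proof}

\begin{definition}
A torsion-free nilpotent minimax group $N$ is \emph{algebraic} if, for every prime $p$, the space $\fd_p(N)$ is spanned by vectors of $\mathfrak n\otimes k$. A virtually torsion-free nilpotent minimax group is \emph{algebraic} if it has an algebraic torsion-free subgroup of finite index.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $A$ and $B$ be subgroups of a torsion-free nilpotent minimax group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ has finite index in $B$, then $A$ is algebraic if and only if $B$ is.
\item If $A$ is algebraic, then so is every torsion-free quotient of $A$.
\item If $A$ and $B$ are algebraic, then so are $A\times B$ and $A\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the subgroup $\overline A$ has finite index in $\overline B$, so it contains the radicable group $\exp\fd_p(B)$. Thus $\fd_p(A)=\fd_p(B)$.

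An epimorphism $A\to A'$ as in (ii) induces a rational linear map between the Lie algebras. Let $\fd'$ be the image of $\fd_p(A)$. Clearly $\fd'\subseteq\fd_p(A')$. By Lemma~\ref{lem:radicable}, the group $A'$ is bounded modulo $\exp\fd'$, so equality holds.

The assertion on $A\times B$ is clear. Let $\mathfrak a$ and $\mathfrak b$ be the Lie algebras of $A$ and $B$. The group $\overline A\cap\overline B$ is open in $\exp((\mathfrak a\cap\mathfrak b)\otimes\Qp)$, so its rational points are dense in it. If $g$ is such a point, then \eqref{eq:local} gives $g^m\in A\cap B$ for some $m$ prime to $p$, and hence $g\in\overline{A\cap B}$. Therefore $\overline{A\cap B}=\overline A\cap\overline B$ and $\fd_p(A\cap B)=\fd_p(A)\cap\fd_p(B)$. An intersection of subspaces defined over $k$ is defined over $k$.
\end{proof}

Now let a group $H$ act linearly on a finite-dimensional $k$-space $V$. For $h\in H$, let $V_h$ be the sum of the generalized eigenspaces of $h$ belonging to eigenvalues of $p$-adic absolute value less than $1$. The corresponding factor of the characteristic polynomial has coefficients which lie in $\Qp$ and are algebraic. Hence $V_h$ is defined over $k$, and we regard it as a subspace of $V$. Put
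\[
\con(V)=\sum_{h\in H}V_h.
\]
This is an $H$-invariant subspace.

\begin{lemma}\label{lem:con}
Suppose that $H$ is finitely generated and virtually soluble.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $H$-invariant neighbourhood of $0$ in $V$ contains each $V_h$, and every $H$-invariant neighbourhood of $0$ in $V\otimes_k\Qp$ contains each $V_h\otimes_k\Qp$.
\item The image of $H$ in $\GL(V/\con(V))$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds because $h^mv\to0$ for all $v\in V_h\otimes_k\Qp$.

Since $\con(V)$ contains $V_h$ and $V_{h^{-1}}$, all eigenvalues of $h$ on $V/\con(V)$ have absolute value $1$. By the Lie--Kolchin theorem, a subgroup of finite index in $H$ acts on this quotient by triangular matrices over a finite extension of $\Qp$. The diagonal entries are units. Conjugation by a suitable diagonal matrix therefore makes a finite symmetric generating set of this subgroup integral, which proves (ii).
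\end{proof}

\section{Algebraic kernels}\label{sec:3}

Our aim here is to prove that condition (ii) of the Main Theorem implies condition (v). Lemma~\ref{lem:normalgen} is the source of algebraicity, and Proposition~\ref{prop:necessary} transfers it to an arbitrary cover of a subgroup. Lemma~\ref{lem:unipotent} then puts a cover with algebraic kernel in the form required for the converse.

\begin{lemma}\label{lem:normalgen}
Let $N$ be a torsion-free nilpotent normal subgroup of an $\fS$-group $H$. If $H/N$ is of type $FP_2$, then $N$ is algebraic.
\end{lemma}

\begin{proof}
The abelianization of $N$ is a quotient of a relation module of $H/N$ on finitely many generators, so it is finitely generated as a module. As $N$ is nilpotent, it is the normal closure in $H$ of a finite set $Y$.

Fix $p$, let $H$ act on $V=\mathfrak n\otimes k$ by conjugation, and let $\mathfrak e$ be the ideal of $V$ generated by $\con(V)$. We claim that
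\[
\fd_p(N)=\mathfrak e\otimes_k\Qp.
\]
The set $\log\overline N$ is an $H$-invariant neighbourhood of $0$. By Lemma~\ref{lem:con}(i) it contains the subspaces $V_h\otimes_k\Qp$, which consequently lie in $\fd_p(N)$. Since $\fd_p(N)$ is an ideal, it contains $\mathfrak e\otimes_k\Qp$.

On the other hand, $H$ acts boundedly on $V/\mathfrak e$ by Lemma~\ref{lem:con}(ii). The conjugates of the elements of $Y$ therefore have bounded image in $\exp((V/\mathfrak e)\otimes_k\Qp)$. Hence the images of $N$ and $\overline N$ are bounded too, and the subspace $\fd_p(N)$ must map to $0$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $G$ be a finitely generated subgroup of an $\fS$-group $G^*$ of type $FP_2$. Then every cover of $G$ has algebraic kernel.
\end{proposition}

\begin{proof}
Let $\phi:H\twoheadrightarrow G$ be a cover with kernel $K$. By Theorem~\ref{thm:KL}, there is a cover $\phi^*:H^*\twoheadrightarrow G^*$, with kernel $K^*$ say. Let $N$ be the intersection of $\Fitt(H)$ with a torsion-free normal subgroup of finite index in $H$, and define $N^*\leq H^*$ in the same way. Then $H/N$ and $H^*/N^*$ are virtually abelian, while $K\cap N$ and $K_0^*=K^*\cap N^*$ have finite index in $K$ and $K^*$ respectively. The group $H^*/K_0^*$ is an extension of a finite group by $G^*$, so it is of type $FP_2$. By Lemma~\ref{lem:normalgen}, both $N$ and $K_0^*$ are algebraic.

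Choose generators $h_1,\ldots,h_m$ of $H$ and elements $h_i^*\in H^*$ with $\phi^*(h_i^*)=\phi(h_i)$. Let $J\leq H\times H^*$ be generated by the pairs $(h_i,h_i^*)$. Then $J$ is an $\fS$-group which projects onto $H$, and $\phi(h)=\phi^*(h^*)$ for all $(h,h^*)\in J$. In particular, $J\cap(K\times K^*)$ projects onto $K$.

The normal subgroup $J\cap(N\times N^*)$ of $J$ has virtually abelian quotient, so it is algebraic by Lemma~\ref{lem:normalgen}. By Lemma~\ref{lem:closure}(iii), so is
\[
J_0=\bigl(J\cap(N\times N^*)\bigr)\cap(N\times K_0^*)
   =J\cap\bigl((K\cap N)\times K_0^*\bigr).
\]
Now $J_0$ has finite index in $J\cap(K\times K^*)$. Its projection to $H$ is thus a torsion-free subgroup of finite index in $K$, and it is algebraic by Lemma~\ref{lem:closure}(ii).
\end{proof}

\begin{lemma}\label{lem:unipotent}
Suppose that the $\fS$-group $G$ has a cover with algebraic kernel. Then some subgroup of finite index in $G$ is isomorphic to $H/K$, where $H$ is a finitely generated subgroup of some $\GL_d(\Q)$ with connected soluble Zariski closure, and $K$ is an algebraic normal subgroup of $H$ consisting of unipotent matrices.
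\end{lemma}

\begin{proof}
Let $\phi:H_0\twoheadrightarrow G$ be the given cover and $K_0$ its kernel. By Proposition~\ref{prop:structure} we may regard $H_0$ as a subgroup of $\GL_d(\Q)$. After passing to subgroups of finite index, we may assume that $H_0$ is torsion-free with connected soluble Zariski closure. The unipotent elements of $H_0$ form a normal subgroup $U$, and $H_0/U$ is finitely generated abelian.

Choose a subgroup $H'/U$ of $H_0/U$ which meets $K_0U/U$ trivially and is such that $H'K_0$ has finite index in $H_0$. Then $H'\cap K_0\leq U$, and $\phi(H')$ has finite index in $G$. Take a finitely generated subgroup of $H'$ mapping onto $\phi(H')$, and let $H$ be its intersection with the identity component of its Zariski closure. Put $K=H\cap K_0$.

Only the algebraicity of $K$ remains to be checked. The group $H\cap U$ is algebraic by Lemma~\ref{lem:normalgen}. Hence $K=(H\cap U)\cap K_0$ is an intersection of two algebraic subgroups of the torsion-free nilpotent group $UK_0$, and Lemma~\ref{lem:closure}(iii) applies.
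\end{proof}

\section{Block Abels groups}\label{sec:4}

We now construct the groups which will receive our embeddings, and we prove in Theorem~\ref{thm:Fn} that they are of type $F_n$. For blocks of size $a=c=1$ over $\Z[1/p]$, this is the theorem of Abels and Brown \cite{AB87}; other generalizations are studied in \cite{Witzel13,SR22}. Like Abels and Brown, we use an action on a complex of lattices. Lemmas~\ref{lem:transitive} and~\ref{lem:stabilizer} describe the action, and Lemma~\ref{lem:connected} obtains the connectivity of the complex from a general position argument.

Let $F$ be a number field with ring of integers $\Z_F$. Let $S$ be a finite set of non-zero prime ideals of $\Z_F$, and let $\fp\in S$. Denote by $R$ the ring of $S$-integers, by $R_0$ the ring of $(S\setminus\{\fp\})$-integers, and by $\Op\subseteq F$ the localization of $\Z_F$ at $\fp$. We assume that $R_0$ is a principal ideal domain, which can always be arranged by enlarging $S$. If $\varpi$ generates $\fp R_0$, then
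\begin{equation}\label{eq:rings}
R=R_0[1/\varpi],\qquad R\cap\Op=R_0,\qquad F=R+\varpi^m\Op\quad(m\in\Z).
\end{equation}
Fix also $u\in\Z_F$ whose prime divisors are exactly the members of $S\setminus\{\fp\}$, so that $R_0=\Z_F[1/u]$. We write $B_d(\cdot)$ for the group of invertible upper triangular matrices of degree $d$.

\begin{definition}\label{def:abels}
Let $a,b,c\geq1$ and $d=a+b+c$. Let $\Gamma$ be the group of all matrices
\[
\begin{pmatrix}g_1&x&z\\0&g_2&y\\0&0&g_3\end{pmatrix}\in B_d(R)
\qquad\text{with}\qquad g_1\in B_a(R_0),\quad g_3\in B_c(R_0).
\]
Let $Z$ be the normal subgroup in which $g_1,g_2,g_3$ are identity matrices, $x=0$, $y=0$, and $z$ has entries in $R_0$. We call $A(a,b,c)=\Gamma/Z$ a \emph{block Abels group}; the data $F,S,\fp$ are omitted from the notation.
\end{definition}

These groups are soluble and minimax. Inserting a row and a column of the identity matrix embeds $A(a,b,c)$ in $A(a,b+1,c)$. The middle block gives an embedding of $B_b(R)$ in $A(a,b,c)$.

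Identify $F^a$ with the span of the first $a$ standard basis vectors of $F^d$, and let $q:F^d\to F^c$ be the projection onto the last $c$ coordinates. Let $X$ be the simplicial complex whose vertices are the $\Op$-lattices $L$ of $F^d$ satisfying
\[
L\cap F^a=\Op^a,\qquad q(L)=\Op^c,
\]
and whose simplices are the chains $L_0<\cdots<L_m$ of vertices with $\varpi L_m\leq L_0$. The complex $X$ is locally finite, and $\Gamma$ acts on it. If $g\in Z$, then $(g-1)L\leq\Op^a\leq L$ for every vertex $L$. So $Z$ acts trivially, and $A(a,b,c)$ acts on $X$.

\begin{lemma}\label{lem:transitive}
The group $A(a,b,c)$ is transitive on the vertices of $X$, and the stabilizer of $\Op^d$ is $B_d(R_0)/Z$.
\end{lemma}

\begin{proof}
A vertex $L$ has a basis consisting of the columns of an upper triangular matrix $g$ whose first and last diagonal blocks are identity matrices, and whose other diagonal entries are powers of $\varpi$. By \eqref{eq:rings}, we can move the $(i,j)$ entry into $R$, for $i<j$, by adding an $\Op$-multiple of column $i$ to column $j$. We treat each column from the bottom upwards, doing nothing at entries which already lie in $R$. This produces a matrix $g\in\Gamma$ with $L=g\Op^d$. The second assertion follows from $R\cap\Op=R_0$.
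\end{proof}

\begin{lemma}\label{lem:stabilizer}
The group $B_d(R_0)/Z$ is of type $F_\infty$.
\end{lemma}

\begin{proof}
If $R_0=\Z_F$, the group is polycyclic. Otherwise, let $U$ and $U_1$ be the unitriangular groups of degree $d$ over $R_0$ and $\Z_F$, and put $t=\operatorname{diag}(u^{d-1},\ldots,u,1)$. Then $t$ has infinite order, $tU_1t^{-1}\leq U_1$, and $U=\bigcup_{m\geq0}t^{-m}U_1t^m$. Hence $U\langle t\rangle/Z$ is an ascending HNN extension of the finitely generated nilpotent group $U_1Z/Z$, and so is of type $F_\infty$. It is normal in $B_d(R_0)/Z$, and the quotient is finitely generated abelian by the $S$-unit theorem. Type $F_\infty$ is closed under extensions.
\end{proof}

\begin{lemma}\label{lem:connected}
If $b\geq na$, then $X$ is $(n-1)$-connected.
\end{lemma}

\begin{proof}
Let $\Pi$ be the affine space of linear maps $\pi:F^d\to F^a$ which are the identity on $F^a$. For $\pi\in\Pi$, let $X_\pi$ be the full subcomplex on the vertices $L$ with $\pi(L)\leq\Op^a$. These subcomplexes cover $X$, because $\Op^a$ is a direct summand of the largest lattice of any simplex. For a non-empty finite subset $\tau$ of $\Pi$, put $X_\tau=\bigcap_{\pi\in\tau}X_\pi$.

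We first show that $X_\tau$ is empty or contractible. The sum of two vertices of $X_\tau$ is a vertex of $X_\tau$, and so is every lattice lying between two such vertices. Given a non-empty finite subcomplex $Y_0$ of $X_\tau$, let $L_+$ be the sum of its vertices, and let $Y$ be the full subcomplex of $X_\tau$ on the vertices contained in $L_+$. Define a self-map of the vertex set of $Y$ by
\[
\rho(L)=\varpi^{-1}L\cap L_+.
\]
If $L_0<\cdots<L_m$ is a simplex of $Y$ and $0\leq i\leq m$, then
\[
L_i\leq\cdots\leq L_m\leq\rho(L_0)\leq\cdots\leq\rho(L_i),
\qquad \varpi\rho(L_i)\leq L_i.
\]
So the lattices in this chain span a simplex. Thus $\rho$ is simplicial, and the usual triangulation of $Y\times[0,1]$ gives a homotopy between $\rho$ and the identity. As $\rho^j(L)=\varpi^{-j}L\cap L_+$, some power of $\rho$ maps $Y_0$ to the point $L_+$. It follows that $X_\tau$ is contractible.

By the nerve theorem \cite[Theorem~10.6]{Bjorner95}, the complex $X$ is homotopy equivalent to the complex $\Delta$ whose simplices are the sets $\tau$ with $X_\tau\neq\varnothing$. We observe that $\tau$ is a simplex if and only if there is a linear section $\sigma:F^c\to F^d$ of $q$ such that
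\begin{equation}\label{eq:section}
\pi\sigma(\Op^c)\leq\Op^a\qquad\text{for all }\pi\in\tau.
\end{equation}
Indeed, given a vertex $L$ of $X_\tau$, any section with $\sigma(\Op^c)\leq L$ will do. Conversely, given $\sigma$, the lattice $\Op^a+\sigma(\Op^c)+\varpi^m\Op^d$ is a vertex of $X_\tau$ for large $m$. In particular, every $\pi\in\Pi$ is a vertex of $\Delta$, since any section $\sigma$ can be replaced by $\sigma-\pi\sigma$.

Let $\Delta_0$ be a finite subcomplex of $\Delta$ of dimension at most $n-1$. For each simplex $\tau$ of $\Delta_0$, the subspace
\[
W_\tau=\Ker q\cap\bigcap_{\pi\in\tau}\Ker\pi
\]
meets $F^a$ trivially and has dimension at least $a+b-na\geq a$. Hence the maps in $\Pi$ which send $W_\tau$ onto $F^a$ form a non-empty Zariski open set. As $F$ is infinite, some $\pi_*\in\Pi$ lies in all of these finitely many sets. Let $\sigma$ satisfy \eqref{eq:section} for $\tau$, and choose a linear map $\delta:F^c\to W_\tau$ with $\pi_*\delta=-\pi_*\sigma$. Then $\sigma+\delta$ is a section satisfying \eqref{eq:section} for $\tau\cup\{\pi_*\}$. Therefore $\Delta_0$ lies in the star of $\pi_*$, and $\Delta$ is $(n-1)$-connected.
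\end{proof}

\begin{theorem}\label{thm:Fn}
If $b\geq na$, then $A(a,b,c)$ is of type $F_n$.
\end{theorem}

\begin{proof}
A group is of type $F_n$ if it acts on an $(n-1)$-connected complex with finitely many orbits of cells and with cell stabilizers of type $F_\infty$ (see \cite[Propositions~1.1 and~3.1]{Brown87}). Since $X$ is locally finite, Lemma~\ref{lem:transitive} shows that there are finitely many orbits of simplices, and that each stabilizer has finite index in a conjugate of $B_d(R_0)/Z$. Lemmas~\ref{lem:stabilizer} and~\ref{lem:connected} supply the remaining hypotheses.
\end{proof}

\section{Representations modulo a lattice}\label{sec:5}

This section contains the main step towards the embedding. For one prime $p$, we construct a homomorphism to a block Abels group which recognizes the $p$-adic closure of an algebraic kernel inside its Zariski closure. The first subsection achieves this with a regular function, and the second converts the function into a homomorphism. We use the basic theory of linear algebraic groups in characteristic $0$ freely; see \cite{Borel91}.

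\begin{convention}\label{conv}
In this section $H$ and $K$ are as in the conclusion of Lemma~\ref{lem:unipotent}, and $p$ is a fixed prime. We denote by $\mathbf H$ and $\mathbf K$ the Zariski closures of $H$ and $K$. Thus $\mathbf K$ is a unipotent normal subgroup of $\mathbf H$, we have $\mathbf K(\Q)=K_\Q$, and $\overline K$ is an open subgroup of $\mathbf K(\Qp)$ normalized by $H$. Since $\mathbf H$ is connected, every subgroup of finite index in $H$ is Zariski dense in it.
\end{convention}

\subsection{A function detecting the kernel}

\begin{proposition}\label{prop:function}
There are a subgroup $H_1$ of finite index in $H$ and a finite tuple $f=(f_1,\ldots,f_r)$ of regular functions $f_i\in k[\mathbf H]$ such that, for all $g\in H_1\cap\mathbf K$ and all $h\in H_1$,
\begin{equation}\label{eq:detect}
f(gh)-f(h)\in\cO^r\quad\Longleftrightarrow\quad g\in\overline K.
\end{equation}
\end{proposition}

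\begin{proof}
Since $K$ is algebraic, $\fd_p(K)$ is obtained by extension of scalars from the Lie algebra of a $k$-subgroup $\mathbf D$ of $\mathbf K$. This is the only place in the present section where algebraicity is used. The subgroup $\mathbf D$ is normalized by $H$, and hence by $\mathbf H$. Write
\[
\mathbf H/\mathbf D=\mathbf U\rtimes\mathbf T,\qquad \mathbf C=\mathbf K/\mathbf D\leq\mathbf U,
\]
where $\mathbf U$ is the unipotent radical and $\mathbf T$ is a torus, both defined over $k$. We write the image of $h\in\mathbf H$ as $u(h)t(h)$, with $u(h)\in\mathbf U$ and $t(h)\in\mathbf T$. Then $t$ is a homomorphism, and
\begin{equation}\label{eq:u}
u(gh)=u(g)u(h)\qquad(g\in\mathbf K,\ h\in\mathbf H).
\end{equation}
By Lemma~\ref{lem:radicable}, the image $C$ of $\overline K$ is a compact open subgroup of $\mathbf C(\Qp)$. As $\overline K$ contains $\mathbf D(\Qp)$, an element $g\in\mathbf K(\Qp)$ lies in $\overline K$ if and only if $u(g)\in C$.

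\smallskip

We next choose coordinates on $\mathbf U$. Let $\mathfrak u$ and $\mathfrak c$ be the Lie algebras of $\mathbf U$ and $\mathbf C$ over $k$, with the adjoint action of $H$. Let $\mathfrak e$ be the ideal of $\mathfrak u$ generated by $\con(\mathfrak u)$. It is $H$-invariant, so $\mathbf E=\exp\mathfrak e$ is normal in $\mathbf H/\mathbf D$. We claim that
\begin{equation}\label{eq:commute}
[\mathfrak e,\mathfrak c]=0.
\end{equation}
Each $h\in H$ preserves the compact open set $\log C$, so its eigenvalues on $\mathfrak c$ have absolute value $1$. The subspace $[\mathfrak u_h,\mathfrak c]$ lies in $\mathfrak c$, and the eigenvalues of $h$ on it have absolute value less than $1$. It is therefore zero. Since the centralizer of the ideal $\mathfrak c$ is an ideal, \eqref{eq:commute} follows.

Put $\mathfrak w=\mathfrak e\cap\mathfrak c$, which is central in $\mathfrak e+\mathfrak c$ by \eqref{eq:commute}. The set
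\[
L=\{w\in\mathfrak w\otimes_k\Qp:\exp w\in C\}
\]
is a $\Zp$-lattice of full rank. Since $k$ is dense in $\Qp$, we can identify $\mathfrak w$ with $k^r$ in such a way that $L=\Zp^r$. Choose subspaces $\mathfrak y$ and $\mathfrak m$ with
\[
\mathfrak c=\mathfrak w\oplus\mathfrak y,\qquad
\mathfrak u=\mathfrak e\oplus\mathfrak y\oplus\mathfrak m,
\]
and a linear projection $\lambda:\mathfrak e\to\mathfrak w$. Every $x\in\mathbf U$ has a unique expression
\[
x=\exp e(x)\,\exp y(x)\,\exp m(x),
\]
where $e$, $y$ and $m$ are polynomial maps over $k$ with values in $\mathfrak e$, $\mathfrak y$ and $\mathfrak m$. Indeed, $m(x)$ is determined by the image of $x$ in $\mathbf U/\mathbf{EC}$, and then $e(x)+y(x)=\log(x\exp(-m(x)))$. Note that $y(x)$ depends only on the coset $x\mathbf E$. We define
\[
f(h)=\lambda\bigl(e(u(h))\bigr)\qquad(h\in\mathbf H).
\]

For $y',y\in\mathfrak y$, let $\beta(y',y)$ be the $\mathfrak w$-component of $\log(\exp y'\exp y)$ in $\mathfrak c=\mathfrak w\oplus\mathfrak y$. This is a polynomial map with $\beta(0,0)=0$. Let $g\in H\cap\mathbf K$, and write $u(g)=\exp w\exp y'$ with $w\in\mathfrak w$ and $y'=y(u(g))$. By \eqref{eq:commute}, we have $e(u(g)x)=e(x)+w+\beta(y',y(x))$ for all $x\in\mathbf U$. Together with \eqref{eq:u}, this gives
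\begin{equation}\label{eq:difference}
f(gh)-f(h)=w+\beta\bigl(y(u(g)),y(u(h))\bigr)\qquad(h\in H).
\end{equation}

\smallskip

It remains to make the last term of \eqref{eq:difference} integral. Choose a neighbourhood $\Omega$ of $0$ in $\mathfrak y\otimes_k\Qp$ such that
\[
\exp\Omega\subseteq C,\qquad \beta(\Omega\times\Omega)\subseteq L.
\]
By the Lie--Kolchin theorem, $t(h)$ and $h$ have the same eigenvalues on $\mathfrak u/\mathfrak e$. For $h\in H$ these have absolute value $1$, because $\con(\mathfrak u)\leq\mathfrak e$. Lemma~\ref{lem:con}(ii), applied to $t(H)$, shows that the automorphisms of $(\mathbf U/\mathbf E)(\Qp)$ induced by $t(H)$ form a group with compact closure $\Theta$. Let $h_1,\ldots,h_s$ generate $H$. The $\Theta$-orbits of the elements $u(h_i)\mathbf E$ generate a bounded subgroup of $(\mathbf U/\mathbf E)(\Qp)$, with compact closure $P$ say. Thus
\[
h\longmapsto\bigl(u(h)\mathbf E,\ \Ad t(h)\bigr)
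\]
is a homomorphism from $H$ to the profinite group $P\rtimes\Theta$. The elements of this group whose first component has $y$-coordinate in $\Omega$ form a neighbourhood of the identity, which contains an open subgroup. Let $H_1$ be the preimage of that subgroup. Then $H_1$ has finite index in $H$, and $y(u(h))\in\Omega$ for all $h\in H_1$.

Now let $g\in H_1\cap\mathbf K$ and $h\in H_1$. The last term of \eqref{eq:difference} lies in $L$, so $f(gh)-f(h)\in\cO^r$ if and only if $\exp w\in C$. Since $\exp y'\in C$, this is equivalent to $u(g)\in C$, that is, to $g\in\overline K$.
\end{proof}

\subsection{From functions to matrices}

As in the classical proofs of linearity for algebraic and polycyclic groups, we pass to the span of the translates of our function. In the next lemma, $\con(V)$ refers to the action of $H_1$.

\begin{lemma}\label{lem:module}
There are a finite-dimensional rational representation $V$ of $\mathbf H$ over $k$ and $H_1$-invariant $\cO$-submodules $M'\leq M\leq V$ with the following properties.
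\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ spans $V$ and contains $\con(V)$.
\item The $\cO$-modules $M/\con(V)$ and $M'$ are finitely generated.
\item An element of $H_1\cap\mathbf K$ acts trivially on $M/M'$ if and only if it belongs to $\overline K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf H$ act on its regular functions by $(hv)(x)=v(h^{-1}x)$. Let $M$ be the $\cO$-span of the functions $hf_i$, with $h\in H_1$ and $1\leq i\leq r$, and let $V$ be their $k$-span. Then $V$ is finite-dimensional, and it is $\mathbf H$-invariant because $H_1$ is Zariski dense. Put
\[
M'=\{v\in M:v(H_1)\subseteq\cO\}.
\]
Since $M$ spans $V$, it is a neighbourhood of $0$, and (i) follows from Lemma~\ref{lem:con}(i). By Lemma~\ref{lem:con}(ii), the module $M/\con(V)$ is bounded, and hence finitely generated. Evaluation at suitable finitely many points of $H_1$ embeds $V$ in some $k^m$ and maps $M'$ into $\cO^m$. This proves (ii).

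By \eqref{eq:detect}, applied to $g^{-1}$, an element $g\in H_1\cap\mathbf K$ fixes all the cosets $f_i+M'$ if and only if $g\in\overline K$. These cosets generate $M/M'$ as an $\cO H_1$-module, and $H_1\cap\overline K$ is normal in $H_1$. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:local}
There are a subgroup $H_2$ of finite index in $H$ and a homomorphism $\psi$ from $H_2$ to a block Abels group such that
\[
\Ker\psi\cap\mathbf K=H_2\cap\overline K.
\]
\end{theorem}

\begin{proof}
We begin by choosing a basis of $V$ adapted to the modules of Lemma~\ref{lem:module}. Put $\Lambda_1=M'\cap\con(V)$, let $V_1$ be its $k$-span, and write $\con(V)=V_1\oplus V_2$. By the elementary divisor theorem, the free module $M/\con(V)$ has a basis $\bar e_1,\ldots,\bar e_l$ such that the image of $M'$ has basis $p^{n_1}\bar e_1,\ldots,p^{n_s}\bar e_s$, for some $s\leq l$ and $n_j\geq0$. For $j\leq s$, lift $p^{n_j}\bar e_j$ to $m_j\in M'$ and put $e_j=p^{-n_j}m_j$. This element lies in $M$, because $M$ contains $\con(V)$. For $j>s$, let $e_j\in M$ be any lift of $\bar e_j$. Set
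\[
\Lambda_3=\sum_{j\leq s}\cO e_j,\qquad
\Lambda_3'=\sum_{j\leq s}\cO m_j,\qquad
\Lambda_4=\sum_{j>s}\cO e_j,
\]
and let $V_3$ and $V_4$ be the $k$-spans of $\Lambda_3$ and $\Lambda_4$. Then
\begin{equation}\label{eq:decomposition}
M=V_1\oplus V_2\oplus\Lambda_3\oplus\Lambda_4,\qquad M'=\Lambda_1\oplus\Lambda_3'.
\end{equation}
The subspaces $V_1$, $V_1\oplus V_2=\con(V)$ and $V_1\oplus V_3=kM'$ are $H_1$-invariant. Hence each $h\in H_1$ acts on $V$ by a block matrix
\[
\begin{pmatrix}
h_{11}&h_{12}&h_{13}&h_{14}\\
0&h_{22}&0&h_{24}\\
0&0&h_{33}&h_{34}\\
0&0&0&h_{44}
\end{pmatrix}.
\]
The invariance of $M$ and $M'$ gives $h_{11}\in\GL(\Lambda_1)$, $h_{44}\in\GL(\Lambda_4)$ and $h_{13}\Lambda_3'\leq\Lambda_1$.

The third block contributes only a finite summand to $Q=M/M'$, and we now remove it. Choose a non-negative integer $\nu$ with $\nu\geq n_j$ for all $j$. By \eqref{eq:decomposition}, the groups $Q/p^\nu Q$ and $\{x\in Q:p^\nu x=0\}$ are finite. Let $H_2$ be the subgroup of $H_1$ acting trivially on both. For $h\in H_2$, these two conditions give respectively
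\begin{equation}\label{eq:H2}
h_{34}\Lambda_4\leq\Lambda_3',\qquad (h-1)\Lambda_3\leq M'.
\end{equation}
Let $\Gamma_k$ be the group of invertible block upper triangular transformations of $V_1\oplus V_2\oplus V_4$ whose first and last diagonal blocks lie in $\GL(\Lambda_1)$ and $\GL(\Lambda_4)$. Let $Z_k$ be the normal subgroup of those which differ from the identity only in the upper right block, and there by a map sending $\Lambda_4$ into $\Lambda_1$. For $h\in H_2$, put
\[
\Psi(h)=\begin{pmatrix}h_{11}&h_{12}&h_{14}\\0&h_{22}&h_{24}\\0&0&h_{44}\end{pmatrix}\in\Gamma_k.
\]
The matrices $\Psi(gh)$ and $\Psi(g)\Psi(h)$ differ only in the upper right block, where the difference is $g_{13}h_{34}$. By \eqref{eq:H2}, this sends $\Lambda_4$ into $g_{13}\Lambda_3'\leq\Lambda_1$. Hence $h\mapsto\Psi(h)Z_k$ is a homomorphism $H_2\to\Gamma_k/Z_k$.

Its kernel consists of the elements of $H_2$ which act trivially on $Q$. Indeed, if $\Psi(h)\in Z_k$, then $(h-1)M\leq M'$ by \eqref{eq:decomposition} and \eqref{eq:H2}. Conversely, suppose that $(h-1)M\leq M'$. Then $(h-1)(V_1\oplus V_2)$ is a $k$-subspace of the finitely generated module $M'$, and so is zero. Moreover, $(h-1)\Lambda_4\leq M'$ gives $h_{14}\Lambda_4\leq\Lambda_1$, $h_{24}=0$ and $h_{44}=1$. Thus $\Psi(h)\in Z_k$.

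Finally, we identify the image with a subgroup of a block Abels group. By adjoining trivial one-dimensional summands, we may assume that the dimensions $a,b,c$ of $V_1,V_2,V_4$ are positive. Use bases of $\Lambda_1$, $V_2$ and $\Lambda_4$ to write matrices. Since $H_2$ is finitely generated, its representation on $V$ is defined over a number field $F_0\leq k$, and so all the $\Psi(h)$ have entries in $F_0$. By the Lie--Kolchin theorem, the three diagonal blocks are triangularizable over a finite extension $F$ of $F_0$. Let $\fp$ be a prime of $F$ extending the $p$-adic valuation of $F_0\leq\Qp$, so that $\Op\cap F_0=\cO\cap F_0$.

The group $\GL_m(\Op)$ is transitive on the complete flags of $F^m$. Hence all the $\Psi(h)$ become upper triangular after conjugation by one block diagonal matrix in $\GL_{a+b+c}(\Op)$. This conjugation preserves the integrality conditions at $\fp$. We obtain a homomorphism, with the same kernel as before,
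\[
\psi:H_2\longrightarrow\widetilde\Gamma/\widetilde Z,
\]
where $\widetilde\Gamma$ and $\widetilde Z$ are defined like $\Gamma$ and $Z$ in Definition~\ref{def:abels}, with $F$ and $\Op$ in place of $R$ and $R_0$. Choose $S\ni\fp$ so large that $R_0$ is a principal ideal domain and that the matrices representing a finite generating set of $H_2$ lie in $B_{a+b+c}(R)$. Since $R\cap\Op=R_0$, these matrices belong to $\Gamma$, and $\Gamma\cap\widetilde Z=Z$. So the image of $\psi$ lies in $\Gamma\widetilde Z/\widetilde Z\simeq A(a,b,c)$. The assertion on $\Ker\psi$ is Lemma~\ref{lem:module}(iii).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:6}

Clearly (iii) implies (i), and (i) implies (ii). Proposition~\ref{prop:necessary} shows that (ii) implies (v), and (v) implies (iv) by Theorem~\ref{thm:KL}.

Assume (iv). Let $H$ and $K$ be given by Lemma~\ref{lem:unipotent}, and use the notation of Convention~\ref{conv}. The group $\mathbf H/\mathbf K$ is a connected soluble linear algebraic group over $\Q$. The image of $H$ in it is finitely generated, and so embeds in $B_b(R)$ for some $b$ and some ring of $S$-integers $R$. Hence there is a homomorphism $\psi_0$ from $H$ to a block Abels group with kernel $I=H\cap\mathbf K$.

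Since $I\leq K_\Q$, the minimax group $I/K$ is periodic. Only finitely many primes $p_1,\ldots,p_s$ can therefore divide the orders of its elements. For each $p_j$, Theorem~\ref{thm:local} gives a homomorphism $\psi_j$ from a subgroup of finite index in $H$ to a block Abels group. Let $H_*$ be the intersection of the domains of $\psi_0,\ldots,\psi_s$. Each $\psi_j$ is trivial on $H_*\cap K$. Conversely, let $g\in H_*$ lie in the kernel of every $\psi_j$. Then $g\in I$, and $g$ belongs to the $p_j$-adic closure of $K$ for $j=1,\ldots,s$. By \eqref{eq:local}, the order of $gK$ is prime to every $p_j$, and so $g\in K$. Thus $(\psi_0,\ldots,\psi_s)$ embeds $H_*/(H_*\cap K)$ in a product of block Abels groups. This quotient is isomorphic to a subgroup of finite index in $G$, which proves (vi).

Assume (vi), and fix $n\geq1$. Some normal subgroup $G_0$ of finite index in $G$ embeds in a finite direct product $P$ of block Abels groups. After enlarging the middle blocks, we may assume by Theorem~\ref{thm:Fn} that $P$ is of type $F_n$. By the Kaloujnine--Krasner theorem, $G$ embeds in the wreath product $P\wr(G/G_0)$. This group contains a finite direct power of $P$ with finite index, so it is an $\fS$-group of type $F_n$. It is soluble whenever $G$ is. Hence (iii) holds, and the proof of the Main Theorem is complete.

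\begin{proof}[Proof of Corollary~\ref{cor:wp}]
Decidability of the Word Problem in polynomial time passes to finite direct products, finitely generated subgroups and finite extensions. By the Main Theorem, it suffices to treat a finitely generated subgroup of a block Abels group $\Gamma/Z$. Lift its generators to $\Gamma$, and represent elements of $F$ by their rational coordinates in an integral basis. A word of length $m$ can be multiplied out in polynomial time. The resulting entries have coordinates with $O(m)$ digits, and valuation at least $-\kappa m$ at each prime of $S$, for a fixed positive integer $\kappa$. Such an entry $z\in R$ belongs to $R_0$ if and only if $u^{\kappa m}z\in\Z_F$, where $u$ is the element fixed in Section~\ref{sec:4}. Membership in $Z$ can therefore be tested in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
We use a variant of a group of Hall \cite{Hall61}. Central quotients depending on a $p$-adic parameter are the standard source of uncountably many $\fS$-groups; compare \cite{CR84} and \cite[p.~104]{LR04}. Let $H$ be the group of all matrices
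\[
\begin{pmatrix}1&0&x_1&z_1\\0&1&x_2&z_2\\0&0&p^j&y\\0&0&0&1\end{pmatrix},
\qquad j\in\Z,\quad x_1,x_2,y,z_1,z_2\in\Z[1/p].
\]
It is a torsion-free centre-by-metabelian minimax group, generated by $\operatorname{diag}(1,1,p,1)$ and three elementary matrices. The entries $(z_1,z_2)$ parametrize a central subgroup $\Z[1/p]^2$. For $\theta\in\Zp$, put
\[
K_\theta=\{(z_1,z_2)\in\Z[1/p]^2:z_1-\theta z_2\in\Zp\},\qquad G_\theta=H/K_\theta.
\]
The closure of $K_\theta$ in $\Qp^2$ is defined by the same condition $z_1-\theta z_2\in\Zp$. Hence $\fd_p(K_\theta)=\Qp\cdot(\theta,1)$, while $\fd_\ell(K_\theta)=0$ for every prime $\ell\neq p$. By the Main Theorem, \emph{$G_\theta$ embeds in a finitely presented $\fS$-group if and only if $\theta$ is algebraic over $\Q$}.

Take $\theta=\sum_{i\geq1}p^{i!}$, with partial sums $\theta_j$. If $\theta$ were a root of a non-zero integral polynomial $\chi$ of degree $e$, then, for large $j$, the integer $\chi(\theta_j)$ would be non-zero, of size $O(p^{e\cdot j!})$, and divisible by $p^{(j+1)!}$. This is impossible, so $\theta$ is transcendental.

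On the other hand, a word of length $m$ in the generators of $H$ gives a matrix with entries in $p^{-m}\Z$, computable in polynomial time. Whether this matrix lies in $K_\theta$ depends only on $\theta$ modulo $p^m$, and this residue is also computable in time polynomial in $m$. Hence the Word Problem of $G_\theta$ is decidable in polynomial time.
\end{proof}

\end{document}
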